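\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Norms of KZB eigenfunctions and spanning forests]
{Norms of trigonometric KZB eigenfunctions and spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a tensor product of irreducible highest weight modules over a simple
Lie algebra. The Bethe ansatz turns a critical point of a master function into a
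$V[0]$-valued eigenfunction of the trigonometric KZB operators. Jensen and
Varchenko showed that the scalar square of this eigenfunction is the Hessian of
the master function. We give a short self-contained proof, valid for all critical
points, isolated or not. The scalar square is a sum of determinants. One of them
is the Hessian, and each of the others vanishes because its matrix has an explicit
null vector.
\end{abstract}

\maketitle

\section{Introduction}

We consider the trigonometric KZB operators of a simple Lie algebra $\g$ and a
tensor product $V=V_1\otimes\dots\otimes V_n$ of irreducible highest weight
modules. They act on $V[0]$-valued functions on the Cartan subalgebra, and they
are symmetric for a scalar product given by an integral over a torus.

The data of the Bethe ansatz are a master function $\Phi(t)$ and a weight function
$u(t)$, both depending on a point $t\in\C^m$. When $t$ is critical for $\Phi$, the
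vector $u(t)$ is the leading term of an eigenfunction $\psi^\xi_{u(t)}$. Jensen
and Varchenko \cite[Theorem 6.11]{JV} proved that if the critical point is
isolated, then
\begin{equation}\label{eq:intro}
\big\langle\psi^\xi_{u(t)},\psi^\xi_{u(t)}\big\rangle=\Hess\Phi(t).
\end{equation}

Their proof uses the inverse Shapovalov matrix to reduce \eqref{eq:intro} to the
norm formula for the rational Gaudin model. That formula is proved in \cite{MV}
for $sl_{r+1}$ and in \cite{V} for every $\g$, and most of the work lies there.
The argument of \cite{V} translates the problem into the flag space of an
arrangement of hyperplanes by the theory of \cite{SV}. It then constructs
Hamiltonians for generic arrangements, deduces orthogonality from their
eigenvalues, and returns to the given arrangement by deforming the critical points.

In this paper we prove \eqref{eq:intro}, together with the rational formula, by a
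direct computation. We define an $m\times m$ matrix $B(t,s)$ such that $B(t,t)$ is
the matrix of second derivatives of $\Phi$ and
\[
B(t,s)\,(t-s)=\nabla\Phi(t)-\nabla\Phi(s).
\]
One telescoping sum shows that the scalar square is $\sum_\sigma\det B(t,\sigma t)$,
where $\sigma$ runs over the permutations of variables of the same color. At a
critical point, $t-\sigma t$ is a null vector of $B(t,\sigma t)$, so only
$\sigma=1$ contributes. We need no flag spaces, Hamiltonians, deformations or
inverse Shapovalov matrix, and the critical point need not be isolated. The only
facts taken without proof are the standard properties of the Shapovalov form.

The ingredients have a history. For $sl_2$, the plan of writing a scalar product
as a sum of determinants, only one of which survives, is due to Richardson
\cite{R}; see Sklyanin \cite[Section 5]{Sk}. Cachazo, He and Yuan
\cite[Section 5]{CHY} proved KLT orthogonality for the scattering equations with
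a matrix of the same form as $B(t,s)$, and the null vector argument is theirs.
Their determinant identity, proved by residues, corresponds to one tensor factor
and distinct colors. A mixed Gaudin matrix is also used for an affine model in
\cite{Z}. Lemma \ref{lem:shap} below is a special case of the formula of \cite{SV}
for the contravariant form, and the expansion of the Hessian that matches it is in
\cite[Section 4.1]{V}. Lemma \ref{lem:forest} is the forest case of an identity of
Greene \cite{G}, see also \cite{BF}. The torus integral is evaluated as in
\cite[Section 5.3]{JV}. Our contribution is to combine these ideas into an
elementary proof for every $\g$, $V$ and $\xi$.

In Sections \ref{sec:prelim} and \ref{sec:kzb} we define the eigenfunctions and
express their scalar product through the Shapovalov form. In Section
\ref{sec:bethe} we derive the sum of determinants and prove \eqref{eq:intro}, see
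Theorem \ref{thm:main}. Section \ref{sec:sl2} contains an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The Lie algebra $\g$ is complex and simple, with Cartan subalgebra $\h$, roots
$\Delta$, positive roots $\Delta_+$ and simple roots $\al_1,\dots,\al_r$. As usual,
$\rho$ is half the sum of the positive roots. We identify $\h$ with $\h^*$ by a
nondegenerate invariant form $(\,,\,)$ on $\g$. Take root vectors with
$(e_\al,e_{-\al})=1$, and put $e_j=e_{\al_j}$, $f_j=e_{-\al_j}$. Then
\begin{equation}\label{eq:norm}
[e_j,f_l]=\delta_{jl}\,\al_j .
\end{equation}
For Chevalley generators, see Remark \ref{rem:chev}.

Let $\La_0,\La_1,\dots,\La_n\in\h^*$ be arbitrary. Let $V_p$ be the irreducible
module with highest weight $\La_p$ and highest weight vector $v_p$. We write
$V=V_1\otimes\dots\otimes V_n$ and denote its weight subspaces by $V[\nu]$. The
module $V_0$ is auxiliary.

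\subsection{Shapovalov form}
Each $V_p$ carries a unique symmetric bilinear form $S$ with $S(v_p,v_p)=1$ and
$S(f_jx,y)=S(x,e_jy)$. This form is nondegenerate, and distinct weight subspaces
are orthogonal. On $V$ and on $V_0\otimes V$ we use the product of these forms,
again denoted by $S$.

\subsection{Singular vectors}
For a word $L=(l_1,\dots,l_k)$ in the letters $1,\dots,r$, put
\[
f_L=f_{l_1}\cdots f_{l_k},\qquad f_L^-=(-1)^kf_{l_k}\cdots f_{l_1}.
\]
Every $U\in V_0\otimes V$ has a presentation as a finite sum
\begin{equation}\label{eq:pres}
U=\sum_L f_Lv_0\otimes u_L,\qquad u_L\in V.
\end{equation}
The coefficient $u_\varnothing$ does not depend on the presentation. We call it
the \emph{leading term} of $U$. The vector $U$ is \emph{singular} if $e_jU=0$ for
all $j$.

\begin{lem}\label{lem:sing}
If $U\in V_0\otimes V$ is singular with leading term $u$, then
\[
S(U,f_Lv_0\otimes y)=S(u,f_L^-y)
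\]
for all $L$ and all $y\in V$. In particular, $U$ is determined by $u$.
\end{lem}

\begin{proof}
We have $0=S(e_jU,x\otimes y)=S(U,f_jx\otimes y)+S(U,x\otimes f_jy)$. Using this
once for each letter of $L$, we turn the left side into
$S(U,v_0\otimes f_L^-y)=S(u,f_L^-y)$. The last claim holds because $S$ is
nondegenerate.
\end{proof}

\section{KZB operators and the scalar product}\label{sec:kzb}

\subsection{Trigonometric KZB operators}
Let $z_1,\dots,z_n\in\C$ be distinct modulo $\Z$, and let $\{h_\nu\}$ be an
orthonormal basis of $\h$. Put $\Omega_\al=e_\al\otimes e_{-\al}$ and
$\Omega=\sum_\nu h_\nu\otimes h_\nu+\sum_{\al\in\Delta}\Omega_\al$. The operators
\begin{align*}
H_0&=\frac1{4\pi i}\Big(\sum_\nu\partial_{h_\nu}^2
-\sum_{\al\in\Delta}\frac{\pi^2}{\sin^2\pi\al(\la)}\,e_\al e_{-\al}\Big),\\
H_p&=-\sum_\nu h_\nu^{(p)}\partial_{h_\nu}
+\pi\sum_{q\ne p}\Big(\cot\pi(z_p-z_q)\,\Omega^{(p,q)}
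-\sum_{\al\in\Delta}\cot\pi\al(\la)\,\Omega_\al^{(p,q)}\Big),
\end{align*}
$p=1,\dots,n$, act on $V[0]$-valued functions of $\la\in\h$. The upper indices
indicate tensor factors.

\subsection{Eigenfunctions}
Fix $\xi\in\h^*$ and take $\La_0=\xi-\rho$. Put $\la_j=\al_j(\la)$,
$X_j=e^{-2\pi i\la_j}$ and $X=(X_1,\dots,X_r)$. Following \cite{FV}, for a word
$L=(l_1,\dots,l_k)$ we set
\begin{equation}\label{eq:A}
A_L(X)=\sum_{\tau\in\mathfrak S_k}\ \prod_{q=1}^k\frac{Y_q^{d_q}}{1-Y_q}\
f_{l_{\tau(1)}}\cdots f_{l_{\tau(k)}},\qquad
Y_q=X_{l_{\tau(1)}}\cdots X_{l_{\tau(q)}}.
\end{equation}
Here $d_q=1$ if $q=k$ or $\tau(q)>\tau(q+1)$, and $d_q=0$ otherwise. For the empty
word, $A_\varnothing=1$.

\begin{defn}\label{def:psi}
Let $U\in V_0\otimes V$ be a singular vector of weight $\La_0$, with any
presentation \eqref{eq:pres} in which $u_L\in V[\al_{l_1}+\dots+\al_{l_k}]$. We say
that the function
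\[
\psi(\la)=e^{2\pi i\xi(\la)}\phi(X),\qquad \phi(X)=\sum_LA_L(X)u_L,
\]
is \emph{associated with} $U$.
\end{defn}

Suppose that the sum \eqref{eq:pres} is already singular when $V_0$ is replaced by
the Verma module of highest weight $\xi-\rho$. Then
$H_0\psi=\pi i(\xi,\xi)\psi$ by \cite[Theorem 3.1]{FV}. The eigenfunction
$\psi^\xi_u$ of \cite[Section 4.2]{JV} is defined in this way, from a particular
singular vector with leading term $u$. Projecting the Verma module onto $V_0$, we
see that \emph{$\psi^\xi_u$ is associated with a singular vector whose leading term
is $u$}. No other property of $\psi^\xi_u$ will be used. Thus the choice of the
singular vector and of its presentation will not matter, even when the Verma module
is reducible.

\subsection{Scalar product}
The scalar product of \cite{JV} is
\[
\langle\psi,\psi'\rangle=\int_C S\big(\psi(\la),\psi'(-\la)\big)\,d\la_1\cdots d\la_r ,
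\]
where on $C$ each $\la_j$ runs from $-i\delta$ to $1-i\delta$, for a fixed
$\delta>0$. For functions as above the integrand is periodic in each $\la_j$. The
operators $H_0,\dots,H_n$ are symmetric: one integrates by parts and notes that
$\cot$ is odd, $\sin^2$ is even, and taking $S$-adjoints fixes $e_\al e_{-\al}$
and exchanges $\Omega_\al$ with $\Omega_{-\al}$.

\begin{prop}\label{prop:torus}
If $\psi,\psi'$ are associated with singular vectors $U,U'$, then
$\langle\psi,\psi'\rangle=S(U,U')$.
\end{prop}

\begin{proof}
The integral is the mean value of $S(\phi(X),\phi'(X^{-1}))$ over the torus
$|X_j|=e^{-2\pi\delta}$, where $X^{-1}=(X_1^{-1},\dots,X_r^{-1})$. The factors in
$A_L(X)$ and in $A_L(X^{-1})$ are, respectively,
\[
\frac{Y_q^{d_q}}{1-Y_q}\qquad\text{and}\qquad\frac{Y_q^{1-d_q}}{Y_q-1}.
\]
Both are holomorphic in the polydisc $|X_j|<1$, so the mean value is the value at
$X=0$. Since $d_k=1$, we have $A_L(0)=0$ for $L\neq\varnothing$. In $A_L(X^{-1})$,
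a term survives at $X=0$ only if all $d_q=1$, that is, if $\tau$ reverses the word.
Its value is then $f_L^-$. Hence
$\langle\psi,\psi'\rangle=S(u_\varnothing,\sum_Lf_L^-u'_L)$, which is $S(U,U')$ by
Lemma \ref{lem:sing}.
\end{proof}

\section{Bethe ansatz}\label{sec:bethe}

Until Section \ref{sec:main}, the weight $\La_0$ is arbitrary and $Z_0,\dots,Z_n$
are arbitrary distinct complex numbers.

\subsection{Master function}
Fix $I=\{1,\dots,m\}$ and a coloring $c:I\to\{1,\dots,r\}$, and put
$\beta_a=\al_{c(a)}$. The master function of $t\in\C^m$ is
\[
\Phi(t)=\sum_{a<b}(\beta_a,\beta_b)\log(t_a-t_b)
-\sum_{a\in I}\sum_{p=0}^n(\beta_a,\La_p)\log(t_a-Z_p).
\]
Its Hessian is $\Hess\Phi=\det(\partial_a\partial_b\Phi)_{a,b\in I}$.

Adjoin to $I$ symbols $\bar0,\dots,\bar n$, called \emph{anchors}, and denote the
resulting set by $\bar I$. For every $t\in\C^m$ put $t_{\bar p}=Z_p$. For distinct
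$a,b\in I$ set
\[
w_{ab}=-(\beta_a,\beta_b),\qquad w_{a\bar p}=(\beta_a,\La_p).
\]
Then
\begin{equation}\label{eq:grad}
\partial_a\Phi(t)=-\sum_{b\in\bar I\setminus a}\frac{w_{ab}}{t_a-t_b}.
\end{equation}
Terms with $w_{ab}=0$ are omitted. Critical points are thus taken in the set $D$
of all $t$ such that $t_a\ne t_b$ whenever $w_{ab}\ne0$.

The group $\Sigma$ of color-preserving permutations of $I$ acts by
$(\sigma t)_{\sigma(a)}=t_a$. It preserves $D$ and the critical set. It acts freely
on $D$, since $w_{ab}\ne0$ when $a$ and $b$ have the same color.

Let $\eps_a$, $a\in I$, be the standard basis of $\C^m$, and put $\eps_{\bar p}=0$.
For $t,s\in D$, let $B(t,s)$ be the $m\times m$ matrix whose $a$th row is
\begin{equation}\label{eq:B}
\sum_{b\in\bar I\setminus a}\frac{w_{ab}}{(t_a-t_b)(s_a-s_b)}\,(\eps_a-\eps_b).
\end{equation}

\begin{lem}\label{lem:null}
We have $\det B(t,t)=\Hess\Phi(t)$. If $t$ and $s$ are distinct critical points,
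then $\det B(t,s)=0$.
\end{lem}

\begin{proof}
For $s=t$, the row \eqref{eq:B} is the gradient of \eqref{eq:grad}. This proves
the first claim. Next, $(\eps_a-\eps_b)\cdot(t-s)=(t_a-t_b)-(s_a-s_b)$, also when
$b$ is an anchor. So the $a$th entry of $B(t,s)(t-s)$ is
\[
\sum_{b\in\bar I\setminus a}\Big(\frac{w_{ab}}{s_a-s_b}-\frac{w_{ab}}{t_a-t_b}\Big)
=\partial_a\Phi(t)-\partial_a\Phi(s),
\]
which vanishes if both points are critical.
\end{proof}

\subsection{Weight function}
A \emph{configuration} $J$ on a subset $I'\subset I$ is a distribution of the
elements of $I'$ into $n+1$ ordered chains. The $p$th chain has the form
$(a_1,\dots,a_k,\bar p)$ with $k\geqslant0$. We write $a<_Jb$ if $a$ and $b$ are in
the same chain and $a$ is to the left of $b$. Deleting $a$ gives a configuration
$J\setminus a$.

Let $f_Jv\in V_0\otimes V$ be the tensor product of the vectors
$f_{c(a_1)}\cdots f_{c(a_k)}v_p$, one for each chain. Let $\om_J(t)$ be the product
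over the chains of the functions
\[
\frac1{(t_{a_1}-t_{a_2})\cdots(t_{a_{k-1}}-t_{a_k})(t_{a_k}-Z_p)},
\]
where a chain with $k=0$ contributes $1$. The weight function of \cite{SV} is
\[
U_{I'}(t)=\sum_{J\text{ on }I'}\om_J(t)\,f_Jv,\qquad U(t)=U_I(t).
\]
We denote the leading term of $U(t)$ by $u(t)\in V$. It is given by the same sum,
with the zeroth chain and the factor $V_0$ left out. This is the weight function
$u(t,Z)$ of \cite{JV}.

Commuting $e_j$ to the right by \eqref{eq:norm} gives
\begin{equation}\label{eq:e}
e_j\,f_Jv=\sum_{a\in I',\ c(a)=j}\Big(\sum_{b:\ a<_Jb}w_{ab}\Big)f_{J\setminus a}v .
\end{equation}
The action of $e_j$ on the $p$th factor alone gives the terms with $a$ in the $p$th
chain.

\begin{lem}\label{lem:insert}
Let $a\in I'$, let $K$ be a configuration on $I'\setminus a$, and let $b$ be an
element of $I'\setminus a$ or an anchor. Then
\[
\sum_{J:\ J\setminus a=K,\ a<_Jb}\om_J(t)=\frac{\om_K(t)}{t_a-t_b}.
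\]
\end{lem}

\begin{proof}
Let the chain of $K$ that contains $b$ begin with $b_1,\dots,b_k=b$. Inserting $a$
before $b_1$ multiplies $\om_K$ by $1/(t_a-t_{b_1})$. Inserting it between
$b_{q-1}$ and $b_q$ multiplies $\om_K$ by
\[
\frac{t_{b_{q-1}}-t_{b_q}}{(t_{b_{q-1}}-t_a)(t_a-t_{b_q})}
=\frac1{t_a-t_{b_q}}-\frac1{t_a-t_{b_{q-1}}}.
\]
The sum telescopes.
\end{proof}

\subsection{Forests and the Shapovalov form}
A \emph{forest} on $I'$ is a map $T:I'\to I'\cup\{\bar0,\dots,\bar n\}$ whose
iterates take every element to an anchor. Put
\[
w_T=\prod_{a\in I'}w_{a\,T(a)},\qquad
\om_T(t)=\prod_{a\in I'}\frac1{t_a-t_{T(a)}}.
\]
We write $T\prec J$ if $a<_JT(a)$ for all $a\in I'$. Any map $T$ with this property
is a forest, and its iterates take each element to the anchor of its chain.

\begin{lem}\label{lem:forest}
For every forest $T$ we have $\sum_{J:\ T\prec J}\om_J(t)=\om_T(t)$.
\end{lem}

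\begin{proof}
For $I'=\varnothing$ both sides are $1$. Otherwise choose $a\in I'$ outside the
image of $T$, and let $T'$ be the restriction of $T$ to $I'\setminus a$. Then
$T\prec J$ if and only if $T'\prec J\setminus a$ and $a<_JT(a)$. Apply Lemma
\ref{lem:insert} with $b=T(a)$, and use induction on $|I'|$.
\end{proof}

For $\sigma\in\Sigma$ and a configuration $K$ on $I$, let $\sigma K$ be obtained by
replacing each $a\in I$ with $\sigma(a)$. Then $\om_{\sigma K}(\sigma s)=\om_K(s)$.

\begin{lem}\label{lem:shap}
For configurations $J,K$ on $I$,
\[
S(f_Jv,f_Kv)=\sum_{\sigma\in\Sigma}\ \sum_{T:\ T\prec J,\ T\prec\sigma K}w_T .
\]
\end{lem}

\begin{proof}
Move the operators $f_{c(a)}$ from the first argument to the second, one at a time,
reading each chain of $J$ from left to right. The operator of $a$ becomes
$e_{c(a)}$ acting on the same tensor factor. By \eqref{eq:e} it deletes an element
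of color $c(a)$ from the corresponding chain of $K$. Rename that element $a$. The
possible sequences of $m$ deletions then correspond to those $\sigma\in\Sigma$ for
which every $a$ has the same anchor in $J$ and in $\sigma K$.

Fix such a $\sigma$. When $a$ is deleted from $\sigma K$, the other elements still
present in its chain are the $b$ with $a<_Jb$. So this deletion contributes the sum
of $w_{ab}$ over all $b$ with $a<_Jb$ and $a<_{\sigma K}b$. Expanding the product of
these sums over $a\in I$ gives the inner sum of the lemma. For all other $\sigma$
the inner sum is empty, since $T$ determines the anchor of each element.
\end{proof}

\begin{prop}\label{prop:det}
The function $U(t)$ is regular on $D$, and for all $t,s\in D$,
\[
S(U(t),U(s))=\sum_{\sigma\in\Sigma}\det B(t,\sigma s).
\]
\end{prop}

\begin{proof}
Multiply the formula of Lemma \ref{lem:shap} by $\om_K(s)=\om_{\sigma K}(\sigma s)$
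and sum over $K$. By Lemma \ref{lem:forest},
\[
S(f_Jv,U(s))=\sum_{\sigma\in\Sigma}\ \sum_{T\prec J}w_T\,\om_T(\sigma s).
\]
Each function $w_T\om_T$ is regular on $D$. The vectors $f_Jv$ span the weight
subspace that contains $U(s)$, and $S$ is nondegenerate there. Hence $U$ is regular
on $D$. Now multiply by $\om_J(t)$, sum over $J$, and use Lemma \ref{lem:forest}
again:
\[
S(U(t),U(s))=\sum_{\sigma\in\Sigma}\ \sum_{\text{forests }T}
w_T\,\om_T(t)\,\om_T(\sigma s).
\]

The inner sum is $\det B(t,\sigma s)$. This is Kirchhoff's matrix-tree theorem,
whose proof we recall. Expand the determinant by linearity in the rows
\eqref{eq:B}. Each map $T:I\to\bar I$ without fixed points contributes
$w_T\om_T(t)\om_T(\sigma s)$ times the determinant with rows $\eps_a-\eps_{T(a)}$.
If $T$ has a cycle, the rows along the cycle add up to zero. Otherwise $T$ is a
forest, and ordering $I$ by distance to the anchors makes this matrix triangular
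with ones on the diagonal.
\end{proof}

\subsection{Norms of Bethe vectors}
For isolated critical points, the following theorem is due to \cite{RV} (the first
claim) and \cite{V} (the other two).

\begin{thm}\label{thm:gaudin}
Let $t\in D$ be a critical point of $\Phi$. Then $U(t)$ is singular and
\[
S(U(t),U(t))=\Hess\Phi(t).
\]
If $s$ is a critical point outside the $\Sigma$-orbit of $t$, then
$S(U(t),U(s))=0$.
\end{thm}

\begin{proof}
Formula \eqref{eq:e}, Lemma \ref{lem:insert} and \eqref{eq:grad} give the identity
of rational functions
\[
e_jU=\sum_{c(a)=j}\ \sum_{b\in\bar I\setminus a}\frac{w_{ab}}{t_a-t_b}\,
U_{I\setminus a}
=-\sum_{c(a)=j}\partial_a\Phi\cdot U_{I\setminus a}.
\]
Each $U_{I\setminus a}$ is regular on $D$, by Proposition \ref{prop:det} applied to
$I\setminus a$. So $U(t)$ is singular.

Let $s$ be any critical point. Every $\sigma s$ is critical as well. By Lemma
\ref{lem:null}, the term $\det B(t,\sigma s)$ in Proposition \ref{prop:det} is
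$\Hess\Phi(t)$ if $\sigma s=t$, and is zero otherwise. Since $\Sigma$ acts freely,
both formulas follow.
\end{proof}

\subsection{Norms of eigenfunctions}\label{sec:main}
We return to the KZB operators. Assume that $V[0]\neq0$, and take
\[
\La_0=\xi-\rho,\qquad Z_0=0,\qquad Z_p=e^{-2\pi iz_p}\quad(p=1,\dots,n).
\]
Choose $m$ and the coloring so that $\sum_a\beta_a=\La_1+\dots+\La_n$. Then $U(t)$
has weight $\La_0$, the vector $u(t)$ lies in $V[0]$, and $\Phi$ is the function
$\Phi_H(\,\cdot\,,z,\boldsymbol\La,\xi-\rho)$ of \cite{JV}.

For a critical point $t$, let $\psi_t$ be any function associated with a singular
vector whose leading term is $u(t)$. Such functions exist by Theorem
\ref{thm:gaudin}, and the Bethe eigenfunction $\psi^\xi_{u(t)}$ is one of them.

\begin{thm}\label{thm:main}
For every $\xi\in\h^*$ and every critical point $t$ of $\Phi$,
\[
\langle\psi_t,\psi_t\rangle=\Hess\Phi(t).
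\]
If $t$ and $s$ are critical points in different $\Sigma$-orbits, then
$\langle\psi_t,\psi_s\rangle=0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:gaudin} and Lemma \ref{lem:sing}, the only singular vector in
$V_0\otimes V$ with leading term $u(t)$ is $U(t)$. Proposition \ref{prop:torus}
therefore gives $\langle\psi_t,\psi_s\rangle=S(U(t),U(s))$ for all critical points
$t,s$. Apply Theorem \ref{thm:gaudin}.
\end{proof}

\begin{rem}
The trigonometric Gaudin model on $V[\nu]$ is covered in the same way. There one
takes $\La_0=\xi-\rho-\nu/2$. The scalar product of \cite[Section 5.2]{JV} is
$\langle u,u'\rangle_\xi=S(u,\sum_Lf_L^-u'_L)$, where the $u'_L$ are the
coefficients of a singular vector with leading term $u'$. By Lemma \ref{lem:sing}
we have $\langle u(t),u(s)\rangle_\xi=S(U(t),U(s))$ at critical points, and Theorem
\ref{thm:gaudin} applies.
\end{rem}

\begin{rem}\label{rem:chev}
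In \cite{JV} the weight function and the form $S$ are written with Chevalley
generators, for which $[e_j,f_j]=2\al_j/(\al_j,\al_j)$. In that case each $w_{ab}$
in \eqref{eq:e} is multiplied by $2/(\beta_a,\beta_a)$. The same proof then gives
the Hessian times the constant $\prod_{a\in I}2/(\beta_a,\beta_a)$. This constant
is $1$ if all roots have square length $2$. In general, \eqref{eq:intro} must be
read either with this constant or with the normalization \eqref{eq:norm}.
\end{rem}

\section{Lie algebra $sl_2$, adjoint representation}\label{sec:sl2}

Let $\g=sl_2$, $n=1$, $z_1=0$ and $\La_1=\al_1$, so that $m=1$. Put
$d=(\al_1,\al_1)$ and $\ell=(\al_1,\xi-\rho)$, and assume that $\ell\ne0,-d$. The
master function $\Phi=-\ell\log t-d\log(t-1)$ has one critical point,
$t=\ell/(\ell+d)$. We have
\[
U(t)=\frac{v_0\otimes f_1v_1}{t-1}+\frac{f_1v_0\otimes v_1}{t},\qquad
\psi_t=e^{2\pi i\xi(\la)}\Big(\frac1{t-1}+\frac1t\,\frac{X_1}{1-X_1}\Big)f_1v_1 .
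\]
Since $S(f_1v_1,f_1v_1)=d$ and $d/(t-1)=-\ell/t$, evaluation at $X_1=0$ and at
$X_1=\infty$ gives
\[
\langle\psi_t,\psi_t\rangle=\frac d{t-1}\Big(\frac1{t-1}-\frac1t\Big)
=\frac d{(t-1)^2}+\frac\ell{t^2}=\Phi''(t),
\]
in agreement with Theorem \ref{thm:main}.

\end{document}
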